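# Order Reduction Is Undecidable for Second-Order Recursive Definitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logical framework CoLF keeps term equality decidable by a syntactic restriction that makes every recursive definition rational. Without the restriction, one would like to recognize the definitions that can be rewritten at a lower order. We show that this is impossible already at order two. If one binary constructor is commutative, it is undecidable whether a second-order term is rational. Bisimulation finiteness is therefore undecidable for second-order pushdown automata, even without ε-steps, which settles a question left open by Jančar. With no commutative constructor, it is undecidable whether a second-order term equals some first-order term. Hence it is undecidable whether a deterministic second-order pushdown automaton accepts a context-free language.

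**Keywords:** Logical Frameworks, Rational Terms, Recursion Schemes, Bisimulation Finiteness

## 1 Introduction

Chen and Pfenning's framework CoLF [4] represents circular objects and derivations by recursive definitions, and identifies terms that unfold to the same infinite tree. Its *prepattern restriction* allows only variables as arguments of recursion constants. The restriction guarantees that the trees are rational, but it rejects many definitions whose trees are rational anyway.

Unrestricted definitions are higher-order recursion schemes, and they are classified by order. Order zero gives the rational trees. At order one the arguments are trees. Equality is still decidable there [16], and so is rationality [17], even up to bisimilarity [9]. At order two the arguments may be functions on trees. By order four, equality is undecidable [19].

It is therefore natural to ask whether a given definition can be brought down to order zero or one. For second-order pushdown automata, Jančar [9, Section 2] records as open whether bisimilarity to some finite-state process is decidable.

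This paper contributes the following results.

- A self-referential second-order definition that is rational exactly when one of infinitely many equations holds (Section 3.4).
- Undecidability of rationality at order two in the presence of one commutative constructor, and of bisimulation finiteness for ε-free second-order pushdown automata (Section 4.1). The order is optimal.
- Undecidability of reduction from order two to order one under the ordinary equality of CoLF (Section 4.3).

We do not settle rationality at order two under ordinary equality. We show that an algorithm for it would decide the Skolem problem (Section 4.2).

## 2 Definitions without the Prepattern Restriction

We illustrate the questions in the concrete syntax of CoLF. All our signatures have a single coinductive type, so every cycle satisfies the trace condition.

```
tree : cotype.
a : tree.    b : tree.
p : tree -> tree -> tree.

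twice : (tree -> tree) -> tree -> tree = [f] [t] p a (f (f t)).
s1 : (tree -> tree) -> tree = [f] p a (f (s1 (twice f))).
s2 : (tree -> tree) -> tree = [f] p b (f (s2 (twice f))).
```

**Streams.** Read `p` as the constructor of streams. The term `s1 (p a)` passes ever larger functions to itself, yet it unfolds to the constant stream of `a`'s. The term `s2 (p a)` has gaps of length 1, 3, 7, … between its `b`'s, and is not rational.

**Commutative Constructors.** Many object languages have a binary operator whose arguments are unordered, such as choice between processes. Equality of trees modulo the commutativity of such a constructor is bisimilarity of the associated processes.

**Hiding a Computation.** We want a definition that runs an unbounded search and is rational exactly when the search succeeds. The definition cannot signal success by a label, since the occurrence of a label is decidable [14]. So the search continues forever, and all its later stages must become invisible.

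Let $Z$ be the whole tree being defined. Stage $n$ of the search builds two trees $A_n$ and $B_n$ from $Z$ and an auxiliary tree $C_n$. We obtain $C_{n+1}$ from $Z$ itself, by replacing some deep occurrences of $B_n$ with $A_n$. While $A_n$ and $B_n$ differ, we get subtrees that approach $Z$ without reaching it. Once they agree, $C_{n+1}$ is $Z$, and everything built afterwards collapses to $Z$.

## 3 The Term Model

### 3.1 Syntax

Simple types are built from the type $o$ of trees. Their order is given by $\operatorname{ord}(o)=0$ and $\operatorname{ord}(\sigma\to\tau)=\max(\operatorname{ord}(\sigma)+1,\operatorname{ord}(\tau))$.

A *signature* declares finitely many constructors $c:o\to\dots\to o$ and finitely many recursion constants, each with a definition
$$r\,x_1\dots x_k=M.$$
The body $M$ has type $o$ and is built by application from constructors, recursion constants and the $x_i$. We require it to be *contractive*: its head is a constructor. The *order* of a signature is the largest order of the type of a recursion constant. A *term of order $n$* is a closed term of type $o$ together with a signature of order at most $n$.

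Let $N$ be a term of type $o$ whose free variables have type $o$. After at most one unfolding, its head is a constructor or a variable. Continuing in the arguments gives a possibly infinite tree $\exp(N)$, which we also write as $N$.

We use two standard facts, both proved by induction on depth. Expansion commutes with substitution for variables of type $o$. A finite or infinite family of contractive equations, all of whose parameters have type $o$, has exactly one solution in trees with variables.

### 3.2 Term Equality

A signature may declare some binary constructors *commutative*. Let $\approx_0$ relate all trees. Put $s\approx_{k+1}t$ if $s=c(s_1,\dots,s_l)$ and $t=c(t_1,\dots,t_l)$, and either

- $s_i\approx_k t_i$ for all $i$, or
- $c$ is commutative, $s_1\approx_k t_2$ and $s_2\approx_k t_1$.

These relations form a decreasing chain of congruences. Let $\approx$ be their intersection. Since there are at most two ways of matching children, $\approx$ satisfies the same clause with the indices removed. If no constructor is commutative, $\approx$ is ordinary equality.

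A tree is *rational* if its subtrees fall into finitely many $\approx$-classes. Choosing one representative of each class shows that this holds exactly when the tree is $\approx$-equal to a term of order zero.

**Lemma 1 (Separation Depth).** *Suppose the subtrees of $T$ fall into at most $N$ classes. If $s$ and $t$ are subtrees of $T$ with $s\approx_N t$, then $s\approx t$.*

*Proof.* Restrict all relations to the subtrees of $T$. If ${\approx_k}={\approx_{k+1}}$, the chain is constant from $k$ on. Until this happens, the number of classes increases at each step, and it never exceeds $N$. ∎

Trees form a labelled transition system. There is a transition from $c(t_1,\dots,t_l)$ to $t_i$ with action $(c,i)$, and the two actions of a commutative constructor are identified. A leaf $c$ has a loop with action $c$. Bisimilarity in this system is $\approx$, because two unordered pairs with the same set of elements are equal. A state is *bisimulation finite* if it is bisimilar to a state of a finite system. Thus a tree is rational exactly when it is bisimulation finite.

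A *first-order grammar* is a finite set of labelled rules $f(x_1,\dots,x_k)\to M$ that rewrite first-order terms at the root. Jančar [9] proves that bisimulation finiteness of a term is decidable for these grammars. A signature of order one is such a grammar, once each recursion constant is given the transitions of its body. So rationality is decidable at order one, with or without commutative constructors.

### 3.3 Counter Systems

Our main construction uses families of first-order definitions indexed by a natural number. A *counter system* has finitely many symbols $r$, each with an arity and two bodies $M_r^0$ and $M_r^+$ from the grammar
$$M::=x_i\mid c(M,\dots,M)\mid s_e(M,\dots,M),\qquad e\in\{0,\;n-1,\;n,\;n+1\}.$$
Terms of the third kind are *calls*. We impose three conditions:

1. Every body has a constructor at its root.
2. No argument of a call is a bare variable.
3. The index $n-1$ does not occur in $M_r^0$.

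The system defines $r_n(\overline x)$ by the body $M_r^0$ when $n=0$, and by $M_r^+$ when $n>0$. We usually write the second equation with $n+1$ on the left.

**Lemma 2 (Counter Systems as Signatures).** *From a counter system one can compute a signature of order at most two in which every $r_n$ is denoted by a closed term.*

*Proof.* Let $\rho$ be a list of variables $\rho_s$, one for each symbol $s$ and of the same arity. For each $r$, define recursion constants $r^0\,\overline x$ and $r^+\rho\,\overline x$ by the bodies $M_r^0$ and $M_r^+$, translating the heads of calls as follows. Here $t$ runs through all symbols.

| | $s_0$ | $s_{n-1}$ | $s_n$ | $s_{n+1}$ |
|---|---|---|---|---|
| in $M_r^0$ | $s^0$ | | $s^0$ | $s^+(t^0)_t$ |
| in $M_r^+$ | $s^0$ | $\rho_s$ | $s^+\rho$ | $s^+(t^+\rho)_t$ |

The closed terms $R_{r,0}=r^0$ and $R_{r,n+1}=r^+(R_{t,n})_t$ unfold according to the equations of the system. ∎

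A *second-order pushdown automaton* has a finite control and a stack of stacks. A rule reads the control state and the top symbol, performs an action and changes the state. It also replaces the top symbol by a word, copies the top stack, or deletes the top stack. The automaton is *ε-free* if every action is visible.

**Lemma 3 (Counter Systems as Automata).** *Given a counter system with a nullary symbol $r$, one can compute an ε-free second-order pushdown automaton whose initial configuration is bisimulation finite if and only if $r_0$ is rational. If no constructor is commutative, the automaton is deterministic.*

*Proof.* The stack symbols are $I$, $\bot$ and the calls that occur in the bodies. A *frame of value $n$* is a stack $I^n\bot\alpha$, written top first, where $\alpha$ is arbitrary. The control holds a subterm $M$ of a body. The top stack is a frame, and every other stack is a frame with a call on top. Initially the control holds $M_r^0$ and the only stack is $\bot$.

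Such a configuration denotes the tree obtained by evaluating $M$ as follows. The index $n$ is the value of the top frame. A variable $x_i$ stands for the $i$th argument of the call on the second stack, evaluated in the configuration that remains when the top stack and this call are removed.

The automaton acts according to the form of $M$.

- If $M$ is a call $s_e(\overline M)$, it pushes $M$, copies the top stack and pops $M$ from the copy. It then adjusts the frame to the value $e$ by pushing $\bot$, popping $I$, idling or pushing $I$. Finally it passes to $M_s^0$ if the top symbol is $\bot$, and to $M_s^+$ otherwise. This takes five steps.
- If $M$ is $x_i$, it deletes the top stack, then pops the call now on top and passes to its $i$th argument. This takes two steps.
- If $M$ has a constructor at its root, it makes the transitions of Section 3.2 in its control and leaves the stacks unchanged.

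The first two cases are deterministic and preserve the denoted tree. By conditions 1 and 2, they reach the third case within seven steps. Using a finite counter in the control, we add idle steps so that exactly seven steps follow each transition of the third kind. These seven steps carry a new visible action $\mathsf{tick}$.

A reachable configuration is then bisimilar to a pair $(j,t)$, where $t$ is a subtree of $r_0$ and $j\le7$ counts the remaining ticks. The pair $(j+1,t)$ ticks to $(j,t)$, and $(0,t)$ moves to $(7,t')$ whenever $t$ moves to $t'$, with the same action. Two pairs are bisimilar exactly when their counts are equal and their trees are $\approx$-equal. Every subtree of $r_0$ occurs, so the claim follows. ∎

### 3.4 A Self-Referential Signature

We use a nullary constructor $\mathsf a$, a binary constructor $\mathsf p$ that is not commutative, and a binary constructor $\mathsf m$. In this subsection $\mathsf m$ may be commutative or not.

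The system has nullary symbols $Z,D,C$ and a unary symbol $E$. The symbol $Z$ is used only with index $0$, which we omit. We abbreviate
$$[s,t,u]=\mathsf p\big(\mathsf p(\mathsf m(s,t),u),\,D_0\big),\qquad \{s,t\}=[s,t,Z],\qquad \langle s,t\rangle=[s,s,t].$$
Words over $\{0,1\}$ act on terms by
$$0\cdot s=\langle s,Z\rangle,\qquad 1\cdot s=\langle Z,s\rangle,\qquad (ww')\cdot s=w\cdot(w'\cdot s).$$

A *bracket term* is a finite term built from variables and $Z$ by $\{-,-\}$ and $\langle-,-\rangle$. A *test* is a further group of definitions with two distinguished symbols $P$ and $Q$. We require that every $P_n(\overline x)$ and $Q_n(\overline x)$ unfolds to a bracket term, and that the term for $Q_n$ contains a variable. Given a test, write
$$A_n=P_n(C_n,\dots,C_n),\qquad B_n=Q_n(C_n,\dots,C_n),$$
and complete the counter system by the equations
$$
\begin{aligned}
Z&=[Z,Z,Z], & D_n&=\mathsf p(B_n,D_{n+1}),\\
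E_0(y)&=\mathsf p\big(\mathsf p(\mathsf m(Z,Z),Z),\,y\big), & E_{n+1}(y)&=0\cdot E_n(\mathsf p(B_n,y)),\\
C_0&=\mathsf a, & C_{n+1}&=0\cdot E_n(\mathsf p(A_n,D_{n+1})).
\end{aligned}
$$

Thus $D_0$ is the stream of all the $B_n$, and $Z$ contains this stream at arbitrarily great depths. The term $E_n(y)$ rebuilds $Z$, with $y$ in place of the tail $D_n$ in some copies of the stream. The definitions give
$$\{Z,Z\}=\langle Z,Z\rangle=Z,\tag{1}$$
$$\langle s,t\rangle\approx\langle s',t'\rangle\iff s\approx s'\text{ and }t\approx t'.\tag{2}$$
In particular each letter fixes $Z$ and acts injectively on $\approx$-classes. It also sends $\approx_k$-related trees to $\approx_{k+1}$-related trees.

**Lemma 4 (Representation of Words).** *If $t\not\approx Z$ and $w\cdot t\approx w'\cdot t$, then $w=w'$.*

*Proof.* Suppose $w\ne w'$, and cancel their longest common prefix. If both remainders are nonempty, we get $\langle v\cdot t,Z\rangle\approx\langle Z,v'\cdot t\rangle$ for some $v,v'$. Then $v\cdot t\approx Z=v\cdot Z$, so $t\approx Z$. Otherwise $t\approx v\cdot t$ for a nonempty word $v$. Then $t\approx v^k\cdot t\approx_k v^k\cdot Z=Z$ for every $k$, and again $t\approx Z$. ∎

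**Lemma 5 (Replacement).** *For every $n$ we have $C_n\approx_n Z$, and*
$$C_{n+1}\approx Z\iff A_n\approx B_n.$$

*Proof.* We show by induction on $n$ that, for all trees $t$,
$$E_n(t)\approx_n Z,\qquad\text{and}\qquad E_n(t)\approx Z\iff t\approx D_n.$$
For $n=0$, the trees $E_0(t)$ and $Z$ have the same root $\mathsf p$ and the same first child. Their second children are $t$ and $D_0$.

For the step, the first claim follows from $Z=0\cdot Z$. For the second,
$$E_{n+1}(t)\approx Z\iff E_n(\mathsf p(B_n,t))\approx Z\iff \mathsf p(B_n,t)\approx D_n\iff t\approx D_{n+1}.$$

Now take $t=\mathsf p(A_n,D_{n+1})$, so that $C_{n+1}=0\cdot E_n(t)$. We obtain $C_{n+1}\approx_{n+1}Z$. Moreover $C_{n+1}\approx Z$ exactly when $t\approx D_n$, that is, when $A_n\approx B_n$. ∎

**Theorem 1 (Collapse).** *For every test, $Z$ is rational if and only if $A_n\approx B_n$ for some $n$. For the least such $n$ we have $C_n\not\approx Z$.*

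*Proof.* We have $C_0\not\approx Z$. By Lemma 5, $C_n\not\approx Z$ whenever $A_j\not\approx B_j$ for all $j<n$. This proves the last statement.

Suppose that $A_n\not\approx B_n$ for all $n$. Each $C_n$ is a subtree of $B_n$, hence of $Z$. It satisfies $C_n\approx_n Z$ and $C_n\not\approx Z$. By Lemma 1, $Z$ is not rational.

Suppose instead that $A_N\approx B_N$, so that $C_{N+1}\approx Z$. Whenever $C_n\approx Z$, equation (1) gives $A_n\approx Z\approx B_n$, because both are instances of bracket terms. Lemma 5 then gives $C_{n+1}\approx Z$. Hence $C_n\approx B_n\approx Z$ for all $n>N$. The streams $D_n$ with $n>N$ therefore have equivalent entries and are all equivalent.

Let $\mathcal R$ consist of $Z$, all the $D_n$ and all the $C_n$. We have shown that each member of $\mathcal R$ is equivalent to one of
$$Z,\quad D_0,\dots,D_{N+1},\quad C_0,\dots,C_N.\tag{3}$$

Each member of $\mathcal R$ can also be written as a finite term over constructors and members of $\mathcal R$, with a constructor at its root. Indeed, $A_n$ and $B_n$ are finite terms over $Z,D_0,C_n$, and $E_n(y)$ is a finite term over $y,Z,D_0,B_0,\dots,B_{n-1}$.

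Fix such a term for each tree in (3), and take the classes of all their subterms. This is a finite set of classes, and it contains the class of $Z$. It is closed under passing to children, since equivalent trees have the same classes of children. So it contains the class of every subtree of $Z$. ∎

## 4 Encoding Search Problems

### 4.1 Encoding Post's Correspondence Problem

An instance consists of $k\ge2$ pairs $(g_i,h_i)$ of nonempty words over $\{0,1\}$. A *solution* is a sequence $i_0,\dots,i_n$ with $g_{i_0}\cdots g_{i_n}=h_{i_0}\cdots h_{i_n}$. The existence of a solution is undecidable [15].

We declare $\mathsf m$ commutative. A disjunction of equations can then be expressed by a single equation, using the device known as Defender's forcing [10]. Given pairs $(s_1,t_1),\dots,(s_k,t_k)$, put $U_1=s_1$ and $V_1=t_1$, and for $i>1$ put
$$U_i=\{\langle U_{i-1},s_i\rangle,\langle V_{i-1},t_i\rangle\},\qquad V_i=\{\langle U_{i-1},t_i\rangle,\langle V_{i-1},s_i\rangle\}.$$
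Write $\bigvee_i(s_i,t_i)$ for the pair $(U_k,V_k)$.

**Lemma 6 (Disjunction).** *$U_k\approx V_k$ if and only if $s_i\approx t_i$ for some $i$.*

*Proof.* By (2), the two components of $U_i$ and $V_i$ match in the given order exactly when $s_i\approx t_i$. They match crosswise exactly when $U_{i-1}\approx V_{i-1}$. The claim follows by induction. ∎

We encode the instance by the following test.
$$
\begin{aligned}
\big(P_0(x,y),\,Q_0(x,y)\big)&=\textstyle\bigvee_i\,(g_i\cdot x,\;h_i\cdot y),\\
\big(P_{n+1}(x,y),\,Q_{n+1}(x,y)\big)&=\textstyle\bigvee_i\,\big(P_n(g_i\cdot x,h_i\cdot y),\;Q_n(g_i\cdot x,h_i\cdot y)\big).
\end{aligned}
$$
The bodies have constructors at their roots because $k\ge2$. No argument of a call is a variable because the words are nonempty. By induction, $P_n$ and $Q_n$ unfold to bracket terms containing $x$.

**Theorem 2 (Adequacy of Encoding).** *The tree $Z$ is rational if and only if the instance has a solution.*

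*Proof.* By Lemma 6 and induction on $n$, for all trees $s$ and $t$,
$$P_n(s,t)\approx Q_n(s,t)\iff (g_{i_0}\cdots g_{i_n})\cdot s\approx(h_{i_0}\cdots h_{i_n})\cdot t\ \text{ for some }i_0,\dots,i_n.$$
Take $s=t=C_n$. A solution $i_0,\dots,i_n$ gives $A_n\approx B_n$, so $Z$ is rational by Theorem 1.

Conversely, if $Z$ is rational, Theorem 1 gives an $n$ with $A_n\approx B_n$ and $C_n\not\approx Z$. By Lemma 4, the corresponding sequence of indices is a solution. ∎

**Theorem 3 (Undecidability of Rationality).** *The following problems are undecidable.*

1. *Given a term of order two over $\mathsf a,\mathsf p,\mathsf m$, with $\mathsf m$ commutative, is it rational?*
2. *Given an ε-free second-order pushdown automaton, is its initial configuration bisimulation finite?*

*Proof.* Combine Theorem 2 with Lemmas 2 and 3. ∎

### 4.2 Encoding Linear Recurrences

From now on no constructor is commutative. The Skolem problem asks, for a square integer matrix $H$ and an integer vector $v$, whether the first entry of $H^nv$ is zero for some $n\ge0$. Its decidability is known only under number-theoretic conjectures [12].

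**Theorem 4 (Skolem-Hardness).** *The Skolem problem reduces to rationality of terms of order two under ordinary equality. It also reduces to bisimulation finiteness of deterministic ε-free second-order pushdown automata.*

*Proof.* Write $H=H^+-H^-$ with nonnegative matrices, and $v=\ell_0^+-\ell_0^-$ with positive vectors. For each coordinate $i$, introduce unary symbols $K^{i,+}$ and $K^{i,-}$.

Let $K_0^{i,\pm}(x)$ apply the letter $0$ to $x$ exactly $\ell_0^\pm(i)$ times. Let $K_{n+1}^{i,\pm}(x)=0\cdot J(0\cdot x)$. Here $J$ is a composition containing, for every $j$, exactly $H^+_{ij}$ copies of $K_n^{j,\pm}$ and $H^-_{ij}$ copies of $K_n^{j,\mp}$.

Then $K_n^{i,\pm}$ applies the letter $0$ exactly $\ell_n^\pm(i)$ times, where
$$\ell_{n+1}^\pm=H^+\ell_n^\pm+H^-\ell_n^\mp+(2,\dots,2).$$
Hence $\ell_n^+-\ell_n^-=H^nv$. Use the test $P=K^{1,+}$, $Q=K^{1,-}$. By Theorem 1 and Lemma 4, $Z$ is rational exactly when $\ell_n^+(1)=\ell_n^-(1)$ for some $n$. Now apply Lemmas 2 and 3. ∎

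### 4.3 Encoding Two-Counter Machines

We turn to reduction from order two to order one. The constructors are $\mathsf p$ and two leaves $\mathsf a,\mathsf b$. Positions in a tree are words over $\{\mathsf L,\mathsf R\}$. The language $\mathcal L(T)$ consists of the words $u\,c$ such that position $u$ of $T$ carries the constructor $c$. If $T$ is denoted by a term of order one, then $\mathcal L(T)$ is deterministic context-free [5].

**Disequality Programs.** A *program* has finitely many states, one of them initial, and finitely many registers over $\mathbb N$, initially zero. Each state has at most two outgoing edges. An edge is labelled by an assignment $i:=0$, $i:=j$ or $i:=j+1$, or by a guard $i\ne j$. A guard can be passed only when the two registers differ. The program is *bounded* if finitely many configurations are reachable.

The next lemma adapts the budget construction for reset nets and lossy counter machines [6, 13].

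**Lemma 7 (Simulation with Fuel).** *From a deterministic two-counter machine $\mathcal M$, started with zero counters, one can compute a program with a register $f$ such that:*

1. *If $\mathcal M$ halts, the program is bounded.*
2. *Otherwise, for every $N\ge1$, some run of length $O(N^3)$ ends with $f=N$ and keeps all registers at most $N$.*

*Proof.* Give $\mathcal M$ a third counter that is incremented after every original step. The program has registers $c_1,c_2,c_3,f,j$. Call $f+c_1+c_2+c_3$ the *total*. Define the macro
$$\mathrm{move}(i,i'):\qquad j:=0;\ \ j\ne i;\ \ (j:=j+1;\ j\ne i)^*;\ \ i:=j;\ \ i':=i'+1.$$
It blocks if $i$ is zero. Otherwise it lowers $i$ to any smaller value and increments $i'$. It never increases the total, and it preserves the total exactly when $i$ is lowered by one. The register $j$ never exceeds the old value of $i$.

The program runs in rounds. A round starts with $c_1=c_2=c_3=0$ and simulates $\mathcal M$ from its initial state. An increment of $c_i$ becomes $\mathrm{move}(f,c_i)$. At a zero test, the program chooses between $c_i:=0$ for the zero branch and $\mathrm{move}(c_i,f)$ for the decrementing branch.

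Before any simulated step, the program may end the round instead. It then executes $f:=0$, any number of macros $\mathrm{move}(c_i,f)$, the three assignments $c_i:=0$, and finally $f:=f+1$. Choices are implemented by edges $j:=j$.

Suppose $\mathcal M$ halts, and let $B$ bound the sum of its three counters. We claim that every round starts with total at most $B+1$. Only the final increment of a round can raise the total. So a first violation needs a round that starts with total $B+1$ and loses nothing.

In such a round every move is exact and every zero branch is taken on a zero counter, so the simulation is faithful. Also, $f$ is already zero when $f:=0$ is executed. At that moment the counters sum to $B+1$, which is impossible. Thus all registers stay at most $B+1$.

Suppose $\mathcal M$ does not halt. The sum of its counters changes by at most one per step, and first reaches any given $N$ within $O(N)$ steps. A faithful round starting with $f=N$ can stop at that moment and end with $f=N+1$. It uses $O(N)$ macros of length $O(N)$. Concatenating these rounds proves the second claim. ∎

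**Encoding of Programs.** We define the following operations on streams of trees.
$$
\begin{aligned}
W\,x&=\mathsf p\,x\,(W\,x), & \mathit{Succ}\,\varphi\,x\,t&=\mathsf p\,x\,(\varphi\,x\,t),\\
\mathit{One}\,x\,t&=\mathsf p\,x\,t, & \mathit{Dbl}\,\psi\,x\,t&=\mathsf p\,x\,(\psi\,x\,(\psi\,x\,t)).
\end{aligned}
$$
A register $i$ of value $v_i$ is represented by $\varphi_i=\mathit{Succ}^{v_i}\mathit{One}$ and $\psi_i=\mathit{Dbl}^{v_i}\mathit{One}$. They put $v_i+1$ and $2^{v_i+1}-1$ copies of $x$, respectively, in front of $t$.

Abbreviate $\mathrm{sel}(\varphi)=\varphi\,x\,(\mathsf p\,y\,(W\,x))$. If $\varphi$ supplies $n$ copies, this is the stream $S_n(x,y)$ that has $y$ at position $\mathsf R^n\mathsf L$ and $x$ as every other entry. Note that $S_n(x,x)=W\,x$ for all $n$.

For each state $q$, define
$$F_q\,\overline\varphi\,\overline\psi\,x\,y=\mathsf p\;\mathrm{sel}(\psi_f)\;(\mathsf p\,N_1\,N_2).$$
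If $q$ has no $e$th edge, then $N_e=\mathsf a$. If its $e$th edge leads to $q'$, then $N_e$ applies $F_{q'}$ to the same arguments, with the following changes.

| Label | Arguments changed | New values |
|---|---|---|
| $i:=0$ | $\varphi_i,\ \psi_i$ | $\mathit{One},\ \mathit{One}$ |
| $i:=j$ | $\varphi_i,\ \psi_i$ | $\varphi_j,\ \psi_j$ |
| $i:=j+1$ | $\varphi_i,\ \psi_i$ | $\mathit{Succ}\,\varphi_j,\ \mathit{Dbl}\,\psi_j$ |
| $i\ne j$ | $x,\ y$ | $\mathrm{sel}(\varphi_i),\ \mathrm{sel}(\varphi_j)$ |

This signature has order two. Write $F_{q,v}(x,y)$ for $F_q$ applied to the representation of a valuation $v$, and put $T=F_{q_0,0}(\mathsf a,\mathsf b)$, where $q_0$ is the initial state. The tree $T$ follows every sequence of edges, whether or not the guards hold. A failed guard makes $x$ and $y$ equal, and from then on the registers are invisible.

We need one consequence of the usual pumping argument.

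**Lemma 8 (Isolated Exponents).** *For every context-free language $L$ there is a constant $\kappa$ with the following property. If $u,w$ are nonempty and $u\,\mathsf R^nw\in L$ for exactly one $n$, then $n\le\kappa(|u|+|w|)$.*

*Proof.* Take a grammar in Chomsky normal form with $\nu$ nonterminals, and a parse tree of $u\,\mathsf R^nw$. The *support* of a node is the set of positions of $u$ and $w$ in its yield. A node and a proper descendant cannot have both the same nonterminal and the same support. Otherwise pumping between them would lengthen only the block $\mathsf R^n$.

A node with empty support therefore yields at most $2^\nu$ letters. Any two nonempty supports are nested or disjoint, so there are at most $2(|u|+|w|)$ of them. The nodes sharing one nonempty support lie on a path, so there are at most $\nu$ such nodes.

Each node with nonempty support has at most one child with empty support, and these children cover the block $\mathsf R^n$. So $\kappa=\nu\,2^{\nu+1}$ suffices. ∎

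**Theorem 5 (Adequacy of Encoding).** *Let $T$ encode the program of Lemma 7. If $\mathcal M$ halts, then $T$ is denoted by a term of order one. Otherwise $\mathcal L(T)$ is not context-free.*

*Proof.* Define first-order constants by $G_q\,x=\mathsf p\,(W\,x)\,(\mathsf p\,N'_1\,N'_2)$. Here $N'_e$ is $\mathsf a$ for a missing edge, $G_{q'}\,x$ for an assignment leading to $q'$, and $G_{q'}(W\,x)$ for a guard leading to $q'$. Since $S_n(t,t)=W\,t$, induction on depth gives
$$F_{q,v}(t,t)=G_q\,t\qquad\text{for all }q,\ v,\ t.$$

Suppose $\mathcal M$ halts. Regard $F_{q,v}$ as a binary recursion constant for each of the finitely many reachable configurations $(q,v)$. In its equation, every stream $S_n(x,y)$ is a finite term over $\mathsf p$ and $W$. Every edge either leads to another reachable configuration or is a guard $i\ne j$ with $v_i=v_j$. In the second case both tree arguments of the call are $S_{v_i+1}(x,y)$, so the call equals $G_{q'}(S_{v_i+1}(x,y))$. We obtain a finite signature of order one, and by uniqueness of solutions it defines $T$.

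Suppose $\mathcal M$ does not halt. Take a run as in Lemma 7, of length $\ell=O(N^3)$. It leads to a position $u$ of length $2\ell$ whose subtree is $F_{q,v}(s,t)$, with $v_f=N$. We claim that there is a word
$$w\in\mathcal L(t)\setminus\mathcal L(s)\qquad\text{with}\qquad |w|\le1+\ell(N+2).$$
At the start of the run we take $w=\mathsf b$. Assignments do not change $s$ and $t$. A guard $i\ne j$ replaces them by $S_{v_i+1}(s,t)$ and $S_{v_j+1}(s,t)$, where the current values satisfy $v_i\ne v_j$. We then replace $w$ by $\mathsf R^{v_j+1}\mathsf L\,w$. This proves the claim.

The subtree at $u\,\mathsf L$ is $S_{2^{N+1}-1}(s,t)$. Hence
$$u\,\mathsf L\,\mathsf R^n\,\mathsf L\,w\in\mathcal L(T)\iff n=2^{N+1}-1.$$
If $\mathcal L(T)$ were context-free, Lemma 8 would give $2^{N+1}-1=O(N^4)$, which is false. ∎

**Theorem 6 (Undecidability of Reduction to Order One).** *The following problems are undecidable.*

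1. *Given a term of order two over $\mathsf a,\mathsf b,\mathsf p$, does some term of order one unfold to the same tree?*
2. *Given a deterministic second-order pushdown automaton, with ε-steps allowed, is its language context-free?*

*The second problem remains undecidable with "deterministic context-free" in place of "context-free".*

*Proof.* Halting of two-counter machines is undecidable, and terms of order one have deterministic context-free languages. So Theorem 5 gives the first statement.

In our signature, function parameters precede tree parameters, and no function-valued argument contains a tree variable. The signature is therefore *safe*. Knapik, Niwiński and Urzyczyn [11] effectively translate every safe scheme of order two into a deterministic second-order pushdown automaton that generates the same tree. Letting the input word select the branch turns this into a deterministic automaton accepting $\mathcal L(T)$. The remaining statements follow from Theorem 5. ∎

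## 5 Related Work

*Logical Frameworks and Recursion Schemes.* CoLF and the prepattern restriction are due to Chen and Pfenning [4]. Chen [3] interprets such signatures over arbitrary infinitary terms. Xiao and Sun [19] prove that equality is undecidable for safe schemes of order four. Their result compares two given definitions, whereas ours concern the existence of a simpler definition and hold at order two.

*Regularity and Bisimulation Finiteness.* Regularity of deterministic pushdown automata was shown decidable by Stearns [17], with improved bounds by Valiant [18]. Jančar [9] extended decidability to bisimulation finiteness, and Göller and Parys [7] proved that problem 2-ExpTime-complete.

The closest earlier work is by Broadbent and Göller [2]. They prove that bisimilarity is undecidable for ε-free second-order automata. The combination of Post's problem with Defender's forcing [10] in Section 4.1 follows their approach. They also show that it is undecidable whether *some reachable* configuration is bisimilar to one of lower order. The question for the initial configuration requires all branches, including those carrying wrong guesses, to become simple together. Section 3.4 supplies this step for rationality.

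*Lossy Computation.* The fuel argument of Lemma 7 comes from Dufourd, Finkel and Schnoebelen [6] and Mayr [13]. Annihilating incorrect runs by multiplying with their guards is a technique used for polynomial automata by Benedikt, Duff, Sharad and Worrell [1]. Hrushovski, Ouaknine, Pouly and Worrell [8] combine it with boundedness to show that strongest polynomial invariants of polynomial programs are not computable. The pair $x,y$ of Section 4.3 plays the role of their product.

## 6 Conclusion

We have shown that no algorithm recognizes the second-order definitions that can be written at order one. When a constructor is commutative, no algorithm recognizes those that can be written at order zero. So no decidable condition on second-order definitions can capture either fragment exactly. The second result places the boundary for bisimulation finiteness of ε-free pushdown automata between orders one and two.

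Two questions about order two under ordinary equality are left open here: equality of two given terms, and rationality. By Theorem 4, a decision procedure for rationality would solve the Skolem problem, even if it handled only deterministic automata without ε-steps.
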